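\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Coro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\D}[1]{\mathscr D(#1)}
\newcommand{\K}[1]{\mathscr K(#1)}
\newcommand{\Dle}[1]{\mathscr D^{\le #1}(B)}
\newcommand{\Dge}[1]{\mathscr D^{\ge #1}(B)}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cN}{\mathscr N}
\newcommand{\Modcat}{\mbox{\rm -Mod}}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\newcommand{\rHom}{\mathbb R\mathrm{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\opp}{^{\rm op}}
\DeclareMathOperator{\Hom}{Hom}
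\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}

\title{Recollements of derived categories\\ by exact and Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a ring, let $\cY$ be the left term of an arbitrary recollement of $\D B$, and let $C$ be the reflection of $B$ in $\cY$. We prove that $\cY$ is the derived category of the exact category $\cE=\cY\cap B\Modcat$, through the inclusion, if and only if $C$ has no cohomology in negative degrees. If $C$ is moreover bounded, then $\cY$ is also the derived category of a locally finitely presented Grothendieck category. This gives a necessary and sufficient condition for a self-orthogonal complex over a ring $A$, with endomorphism ring $B$, to induce a recollement of $\D B$ by $\D\cE$ and $\D A$. The condition holds for a class of silting complexes strictly larger than the class of big tilting complexes. Thus the recollement theorems of Chen--Xi and Pan--Xu hold under weaker hypotheses, and their left terms are derived categories of abelian categories. Examples show that neither boundedness nor orthogonality to coproducts in positive degrees can be omitted.
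\end{abstract}

\tableofcontents

\section{Introduction}

By Rickard's theorem \cite{Rickard}, a ring $A$ is derived equivalent to the endomorphism ring $B$ of any compact tilting complex over $A$. For a good tilting object which need not be compact, the derived tensor functor $\D B\to\D A$ may have a kernel. This kernel is the left term of a recollement in the sense of \cite{BBD}; see \cite{BMT,Yang,BP}. The left term of a recollement of $\D B$ can always be described by a dg ring \cite{NS}. We ask when it can be described by ordinary $B$-modules.

For good tilting modules of projective dimension one, Chen and Xi showed that the kernel comes from a homological ring epimorphism \cite{CX1}. They later found that this fails in higher dimension \cite{CX2}, and proved that the kernel is still the derived category of the exact category of modules it contains \cite{CX3}. The most general theorem of this kind known to us is due to Pan and Xu. It concerns the following complexes, whose two-term case had been treated by Xu (see \cite[Corollary 3.27]{PX}).

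\begin{Def}\rm\label{def:big}
A bounded complex $P$ of projective $A$-modules is \emph{big tilting} if $A\in\thick(P)$ and $\Hom_{\D A}(P,P^{(I)}[r])=0$ for all sets $I$ and all $r\ne0$. A complex is \emph{$n$-term} if it is concentrated in degrees $-(n-1),\dots,0$.
\end{Def}

Pan and Xu prove that the tensor kernel of a big tilting complex is the derived category of its subcategory of modules \cite[Theorem 1.2]{PX}. Their proof uses that the right adjoint of the inclusion of the kernel sends all projective modules to complexes concentrated in one fixed degree. This is a special feature of tilting. Our main result determines, among all recollements of $\D B$, those for which the conclusion holds.

Call a triangulated subcategory $\cY$ of $\D B$ \emph{bireflective} if its inclusion has a left adjoint ${\bf L}$ and a right adjoint. These subcategories are exactly the left terms of recollements of $\D B$. Put
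\[
 C={\bf L}(B),\qquad \cE=\cY\cap B\Modcat,\qquad
 c=\sup\bigl(\{0\}\cup\{i\mid H^i(C)\ne0\}\bigr).
\]

\begin{Theo}\label{thm:main}
Let $B$ be a ring and $\cY$ a bireflective subcategory of $\D B$. The following are equivalent.
\begin{enumerate}
\item[(1)] The inclusion $\cE\subseteq B\Modcat$ induces a triangle equivalence $\D\cE\to\cY$.
\item[(2)] $\cY$ is the essential image of $\D{\cE'}\to\D B$ for some extension-closed subcategory $\cE'$ of $B\Modcat$.
\item[(3)] $H^i(C)=0$ for all $i<0$.
\end{enumerate}
When they hold, $\cE$ is a coresolving subcategory of a locally finitely presented Grothendieck category $\cH$. If in addition $c<\infty$, then every object of $\cH$ has an $\cE$-coresolution of length at most $c$, and $\cY\simeq\D\cH$.
\end{Theo}

The equivalence of (1)--(3) needs no finiteness assumption: $C$ may be unbounded, and $\cY$ need not be the orthogonal of a set of perfect complexes. A useful model is a quasi-compact open subset $X$ of the spectrum of a commutative ring. There $C=\mathbb R\Gamma(X,\mathcal O_X)$, the category $\cH$ consists of the quasi-coherent sheaves on $X$, and $\cE$ consists of those without higher cohomology.

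Now let $P$ be a homotopically projective complex over $A$ which is \emph{self-orthogonal}, that is, $\Hom_{\D A}(P,P[r])=0$ for $r\neq0$. Put $B=\End_{\D A}(P)$. Let ${\bf R}:\D B\to\D A$ be the derived tensor functor (see Section~\ref{sec:dg}), let $\cE=\Ker({\bf R})\cap B\Modcat$, and consider the natural map
\[
 \nu_P:\Hom_A^\bullet(P,A)\otimes_A^\bullet P\lra\Hom_A^\bullet(P,P).
\]

\begin{Theo}\label{thm:selforth}
Let $P$ be as above. The derived inclusion and ${\bf R}$ form a recollement
\begin{equation}\label{eq:rec}
\xymatrix{\D\cE\ar[r]&\D B\ar[r]^{\bf R}\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]
&\D A\ar@/^1.2pc/[l]\ar@/_1.2pc/[l]}
\end{equation}
if and only if $A\in\thick(P)$ and $H^i(\nu_P)$ is injective for every $i\le0$.
\end{Theo}

The criterion is satisfied by good silting complexes without negative self-extensions.

\begin{Theo}\label{thm:silting}
Let $P$ be an $n$-term complex of projective $A$-modules with $A\in\thick(P)$. Assume that
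\begin{enumerate}
\item[(a)] $\Hom_{\D A}(P,P^{(I)}[r])=0$ for all $r>0$ and all sets $I$;
\item[(b)] $\Hom_{\D A}(P,P[r])=0$ for all $r<0$.
\end{enumerate}
Then the recollement \eqref{eq:rec} exists, and
\[
 \Ker({\bf R})\simeq\D\cE\simeq\D\cH
\]
for a locally finitely presented Grothendieck category $\cH$. The category $\cE$ is coresolving in $\cH$, and every object of $\cH$ has an $\cE$-coresolution of length at most $\max\{0,n-2\}$.
\end{Theo}

Theorem~\ref{thm:silting} contains \cite[Theorem 1.2]{PX}, and its hypotheses are strictly weaker (Example~\ref{ex:weaker}). To our knowledge, the realisation of the kernel by an abelian category is new even for good tilting modules. The bound $n-2$ is attained (Remark~\ref{rem:sharp}). The theorem becomes false if coproducts are omitted from (a), or if $P$ is allowed to be unbounded (Examples~\ref{ex:coprod} and~\ref{ex:unbounded}).

The proof of Theorem~\ref{thm:main} uses the $t$-structure on $\cY$ generated by $C$. Its heart $\cH$ is a Grothendieck category by a theorem of Saor\'\i n and \v S\v tov\'\i\v cek \cite{SS}. The key point is that condition (3) forces the injective objects of $\cH$ to be $B$-modules. Coresolutions by these modules settle the bounded-below case. A complex representing $C$ then turns out to be compact in $\D\cE$, and this settles the unbounded case.

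Several ingredients have precedents. The case in which $C$ is concentrated in degree zero is the known criterion for $\cY$ to come from a homological ring epimorphism \cite{CX2,BP}. For universal localisations, condition (3) is the stable flatness of Neeman and Ranicki \cite{NR}. A condition of the same form is used by Lunts and Orlov to prove uniqueness of enhancements \cite{LO}. Our $t$-structure is coconnectively induced in the terminology of \cite{KLP}. Comparing a $t$-structure with the derived category of its heart by means of injective objects is a standard method; see \cite[Appendix C]{Lurie}. Descriptions of the kernel of a good silting object by dg rings are given in \cite{ZW}.

Section~\ref{sec:prelim} collects notation and quoted results. Section~\ref{sec:proofs} contains the proofs of the three theorems, and Section~\ref{sec:examples} the examples.

\section{Preliminaries}\label{sec:prelim}

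\subsection{Notation}

Rings are associative with identity, modules are left modules, and subcategories are full and closed under isomorphisms. Endomorphisms of a module or complex act on the right, while $\circ$ denotes ordinary composition. We write $\K B$ and $\D B$ for the homotopy and derived categories of $B\Modcat$. The subcategories $\Dle n$ and $\Dge n$ are defined by vanishing of cohomology above and below degree $n$. An unadorned $\Hom$ is taken in $\D B$.

The smallest thick subcategory containing $X$ is denoted by $\thick(X)$, and the smallest triangulated subcategory containing $X$ and closed under coproducts by $\Tria(X)$. Summands of finite and arbitrary coproducts of copies of $X$ form $\add(X)$ and $\Add(X)$.

For a complex $X$, the brutal truncations $\sigma_{\ge n}X$ and $\sigma_{\le n}X$ are a subcomplex and a quotient complex. There are degreewise split exact sequences
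\begin{equation}\label{eq:telescope}
\begin{gathered}
0\lra X\lra\prod_{n\ge0}\sigma_{\le n}X\lra\prod_{n\ge0}\sigma_{\le n}X\lra0,\\
0\lra\bigoplus_{n\ge0}\sigma_{\ge-n}X\lra\bigoplus_{n\ge0}\sigma_{\ge-n}X\lra X\lra0.
\end{gathered}
\end{equation}
They present $X$ as a homotopy limit and as a homotopy colimit, both in $\K B$ and in $\D B$; see \cite{BN}.

\subsection{Recollements and exact categories}

A triangle functor $j^*:\D B\to\mathscr T$ is the quotient functor of a recollement exactly when it has fully faithful left and right adjoints. The left term is then $\Ker(j^*)$.

Let $\cY\subseteq\D B$ be bireflective, and let ${\bf L}$ and ${\bf K}$ be the left and right adjoints of its inclusion. Then $\cY$ is closed under products, coproducts and summands. The unit $\eta:B\to C={\bf L}(B)$ gives natural isomorphisms
\begin{equation}\label{eq:C}
 \Hom(C,Y[i])\simeq H^i(Y)\qquad(Y\in\cY).
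\end{equation}
So $C$ is compact in $\cY$. Moreover $\cY=\Tria(C)$, because ${\bf L}$ preserves coproducts.

An extension-closed subcategory $\cE$ of an abelian category is an exact category. A complex over $\cE$ is \emph{strictly exact} if it is exact with cycles in $\cE$, and $\D\cE$ is the Verdier quotient of $\K\cE$ by these complexes. We form this quotient in a larger universe if necessary. The subcategory $\cE$ is \emph{coresolving} if it also contains the injective objects and is closed under cokernels of monomorphisms.

We use the following three results.

\begin{Prop}\label{prop:quoted}
\begin{enumerate}
\item[(1)] Let $C$ be a compact object of a triangulated category $\mathscr T$ with coproducts. There is a $t$-structure on $\mathscr T$ with
$\mathscr T^{\ge1}=\{Y\mid\Hom_{\mathscr T}(C[k],Y)=0\text{ for all }k\ge0\}$ \cite[Theorem A.1]{AJS}. Its heart is a locally finitely presented Grothendieck category \cite[Section 8]{SS}.
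\item[(2)] Every complex over a Grothendieck category admits a quasi-isomorphism to a complex of injective objects \cite[Tag 079P]{Stacks}.
\item[(3)] For a set $\mathcal S$ in the category $\mathscr D^c(B)$ of perfect complexes, the functor $\mathscr D^c(B)/\thick(\mathcal S)\to\D B/\Tria(\mathcal S)$ is fully faithful \cite[Theorem 2.1]{Neeman}.
\end{enumerate}
\end{Prop}

\subsection{Differential graded algebras}\label{sec:dg}

Let $P$ be a homotopically projective self-orthogonal complex over $A$. Put $\Lambda=\Hom^\bullet_A(P,P)$ and $B=H^0(\Lambda)$. The quasi-isomorphisms $\Lambda\leftarrow\tau_{\le0}\Lambda\to B$ identify $\D\Lambda$ with $\D B$; see \cite{Keller}. This identification preserves cohomology and sends $\Lambda$ to $B$. We obtain functors
\[
 {\bf R}=P\otimesL_\Lambda-:\D B\lra\D A,\qquad
 {\bf H},{\bf G}:\D A\lra\D B,
\]
where ${\bf H}=\Hom_A^\bullet(P,-)$ and ${\bf G}=\Hom^\bullet_A(P,A)\otimesL_A-$. The functor ${\bf R}$ is the tensor functor of \cite{PX}. It is left adjoint to ${\bf H}$, and the two restrict to inverse equivalences between $\thick(B)$ and $\thick(P)$, with ${\bf R}(B)\simeq P$. There is a canonical morphism of triangle functors $\nu:{\bf G}\to{\bf H}$. It is invertible at $A$, and its value at $P$ is the map $\nu_P$ of the Introduction.

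\section{Exact and abelian realisations of recollements}\label{sec:proofs}

In Sections~\ref{sec:exact}--\ref{sec:groth} we fix a bireflective subcategory $\cY$ of $\D B$, with $C$, $\cE$ and $c$ as in the Introduction.

\subsection{The exact subcategory and the induced $t$-structure}\label{sec:exact}

For big tilting complexes, parts (1) and (3) of the next lemma are \cite[Lemma 3.19]{PX}. The amplitude bound used there is not needed.

\begin{Lem}\label{lem:complexes}
Let $X$ be a complex over $\cE$.
\begin{enumerate}
\item[(1)] $X\in\cY$.
\item[(2)] If $X\in\Dle n$, then $\Ker(d^n)\in\cE$. If $X\in\Dge n$, then $\Coker(d^{n-1})\in\cE$.
\item[(3)] If $X$ is exact, then it is strictly exact.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds for bounded complexes because $\cY$ is triangulated. The first sequence in \eqref{eq:telescope} extends it to bounded-below complexes, and the second to all complexes. In the two cases of (2) we have $\Ker(d^n)[-n]\simeq\sigma_{\ge n}X$ and $\Coker(d^{n-1})[-n]\simeq\sigma_{\le n}X$, respectively. So (2) follows from (1), and (3) follows from (2).
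\end{proof}

The inclusion therefore induces a triangle functor
\[
 F:\D\cE\lra\cY
\]
which reflects zero objects, and hence isomorphisms. The category $\K\cE$ has termwise coproducts, and exact complexes are closed under them. Consequently $\D\cE$ has termwise coproducts \cite{BN}, and $F$ preserves them.

\begin{Lem}\label{lem:necessary}
If $C$ is isomorphic in $\D B$ to a complex over $\cE$, then $C\in\Dge0$.
\end{Lem}

\begin{proof}
Take $C$ to be such a complex, and let $\iota:\sigma_{\ge0}C\to C$ be the inclusion. The unit $\eta$ is represented by a $0$-cycle, so $\eta=\iota\circ u$ for some $u:B\to\sigma_{\ge0}C$. Since $\sigma_{\ge0}C\in\cY$, we have $u=v\circ\eta$ for some $v:C\to\sigma_{\ge0}C$. Then $\iota\circ v\circ\eta=\eta$, and \eqref{eq:C} gives $\iota\circ v=1$. Thus $C$ is a summand of $\sigma_{\ge0}C$.
\end{proof}

By \eqref{eq:C} and Proposition~\ref{prop:quoted}(1), there is a $t$-structure on $\cY$ with
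\[
 \cY^{\ge n}=\cY\cap\Dge n,\qquad
 \cY^{\le n}=\{X\in\cY\mid\Hom(X,\cY^{\ge n+1})=0\}.
\]
Its heart $\cH$ is a locally finitely presented Grothendieck category. The symbol $H^i$ will always mean ordinary cohomology of complexes of $B$-modules.

\begin{Lem}\label{lem:heart}
\begin{enumerate}
\item[(1)] A morphism $g$ in $\cH$ is a monomorphism if and only if $H^0(g)$ is injective.
\item[(2)] $\cY\cap\Dle n\subseteq\cY^{\le n}$. In particular $\cE\subseteq\cH$. The subcategory $\cE$ is closed in $\cH$ under extensions, summands and cokernels of monomorphisms, and $\cH$ and $B\Modcat$ induce the same exact structure on it.
\item[(3)] If $c<\infty$, then $\cY^{\le0}\subseteq\Dle c$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The morphism $g$ is a monomorphism exactly when its cone lies in $\cY^{\ge0}$. The only possible negative cohomology of the cone is $\Ker H^0(g)$, in degree $-1$.

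(2) The inclusion follows from $\Hom(\Dle n,\Dge{n+1})=0$. In both abelian categories, short exact sequences are the triangles whose three terms lie in that category. Together with (1), this gives the other assertions.

(3) Let $I$ be an injective $B$-module. By \eqref{eq:C},
\[
 H^j({\bf K}I)\simeq\Hom(C,I[j])\simeq\Hom_B(H^{-j}(C),I),
\]
so ${\bf K}I\in\cY^{\ge-c}$. For $M\in\cY^{\le0}$ and $i>c$ we obtain
$\Hom_B(H^i(M),I)\simeq\Hom(M,{\bf K}I[-i])=0$. As $I$ is arbitrary, $H^i(M)=0$.
\end{proof}

\subsection{Injective coresolutions and exact realisation}\label{sec:inj}

In this subsection we assume that $C\in\Dge0$. Let $\cJ$ be the class of injective objects of $\cH$.

\begin{Lem}\label{lem:embed}
For every $Y\in\cY^{\ge0}$ there is a morphism $g:Y\to E$ with $E\in\cE$ and $H^0(g)$ injective.
\end{Lem}

\begin{proof}
We attach cells to kill the positive cohomology. Put $Y_0=Y$. Given $Y_n\in\cY^{\ge0}$, let
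\[
 U_n=\bigoplus_{k\ge1}\ \bigoplus_{x\in H^k(Y_n)}C[-k],
\]
and map the summand indexed by $x$ to $Y_n$ by the morphism corresponding to $x$ under \eqref{eq:C}. Complete this map to a triangle $U_n\to Y_n\to Y_{n+1}\to U_n[1]$.

Our assumption on $C$ gives $U_n\in\cY^{\ge1}$. Hence $Y_{n+1}\in\cY^{\ge0}$, and $H^0(Y_n)\to H^0(Y_{n+1})$ is injective. For $k\ge1$ the map $H^k(U_n)\to H^k(Y_n)$ is surjective, so $H^k(Y_n)\to H^k(Y_{n+1})$ is zero. The homotopy colimit $E$ of the $Y_n$ lies in $\cY$, and $H^k(E)=\varinjlim H^k(Y_n)$. Thus $E\in\cE$, and the canonical morphism $Y\to E$ is injective on $H^0$.
\end{proof}

\begin{Lem}\label{lem:injectives}
\begin{enumerate}
\item[(1)] $\cJ\subseteq\cE$.
\item[(2)] In Lemma~\ref{lem:embed} one can take $E\in\cJ$.
\item[(3)] $\Hom(Z,J)=0$ for all $Z\in\cY^{\ge1}$ and $J\in\cJ$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemmas~\ref{lem:embed} and~\ref{lem:heart}(1), each $J\in\cJ$ is a subobject in $\cH$ of an object of $\cE$. It is then a summand, which proves (1). For (2), compose $g$ with a monomorphism from $E$ to an injective object of $\cH$.

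For (3), complete $f:Z\to J$ to a triangle $Z\xrightarrow{f}J\xrightarrow{h}Y\to Z[1]$. Then $Y\in\cY^{\ge0}$ and $H^0(h)$ is injective. Choose $g:Y\to E$ as in Lemma~\ref{lem:embed}. The composite $g\circ h:J\to E$ is a monomorphism in $\cH$, so it splits. Since $g\circ h\circ f=0$, we get $f=0$.
\end{proof}

\begin{Lem}\label{lem:resolution}
Every $Y\in\cY^{\ge0}$ is isomorphic in $\D B$ to a complex over $\cJ$ concentrated in degrees $\ge0$.
\end{Lem}

\begin{proof}
For $n\ge-1$ we construct complexes $J_n=(J^0\to\cdots\to J^n)$ over $\cJ$ and triangles
\[
 Z_n\lra Y\xrightarrow{\ f_n\ }J_n\xrightarrow{\ \partial_n\ }Z_n[1],\qquad Z_n\in\cY^{\ge n+1}.
\]
They will satisfy $J_n=\sigma_{\le n}J_{n+1}$ and $f_n=p_n\circ f_{n+1}$, where $p_n$ is the projection. Start with $J_{-1}=0$ and $Z_{-1}=Y$.

Suppose that the $n$-th triangle is given. Choose $J^{n+1}\in\cJ$ and a morphism $g:Z_n\to J^{n+1}[-n-1]$ which is injective on $H^{n+1}$. Put $\delta=g[1]\circ\partial_n$. Since $J_n$ has no terms above degree $n$,
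\[
 \Hom(J_n,J^{n+1}[-n])\simeq\Hom_B(\Coker(d^{n-1}),J^{n+1}).
\]
So $\delta$ is represented by a homomorphism $J^n\to J^{n+1}$ vanishing on the image of $d^{n-1}$. Using it, with a suitable sign, as $d^n$, we obtain a complex $J_{n+1}$ and the lower triangle in the diagram
\[
\xymatrix{
Z_n\ar[r]\ar[d]_g&Y\ar[r]^{f_n}\ar@{-->}[d]^{f_{n+1}}&J_n\ar[r]^-{\partial_n}\ar@{=}[d]&Z_n[1]\ar[d]^{g[1]}\\
J^{n+1}[-n-1]\ar[r]&J_{n+1}\ar[r]^{p_n}&J_n\ar[r]^-\delta&J^{n+1}[-n].}
\]
Choose $f_{n+1}$ making this a morphism of triangles. The map $H^i(g)$ is bijective for $i\le n$ and injective for $i=n+1$. By the five lemma the same holds for $H^i(f_{n+1})$. Hence the fibre $Z_{n+1}$ of $f_{n+1}$ lies in $\cY^{\ge n+2}$, and the induction continues.

Let $J^\bullet$ be the complex with $\sigma_{\le n}J^\bullet=J_n$. By \eqref{eq:telescope} the $f_n$ lift to a morphism $f:Y\to J^\bullet$. For $n>i$, both $f_n$ and $J^\bullet\to J_n$ are bijective on $H^i$. So $f$ is an isomorphism.
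\end{proof}

\begin{Lem}\label{lem:chainmaps}
Let $X$ be any complex over $\cE$ and $J^\bullet$ a bounded-below complex over $\cJ$. Then $\Hom_{\K B}(X,J^\bullet)\to\Hom_{\D B}(X,J^\bullet)$ is bijective.
\end{Lem}

\begin{proof}
First let $J^\bullet=J[-i]$ with $J\in\cJ$. If $X$ is concentrated in degrees $<i$, both groups vanish for degree reasons. If $X$ is concentrated in degrees $>i$, both vanish by Lemmas~\ref{lem:complexes}(1) and~\ref{lem:injectives}(3). It follows that the map is bijective for every stalk complex $X$ and every $i$, and therefore for every bounded $X$. The same vanishing shows that neither group changes when $X$ is replaced by its brutal truncation to the degrees $i-1,i,i+1$. So the map is bijective for all $X$.

Induction on the length now gives the assertion for bounded $J^\bullet$. The first sequence in \eqref{eq:telescope} and the five lemma give it in general.
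\end{proof}

\begin{Prop}\label{prop:equivalence}
If $C\in\Dge0$, then $F:\D\cE\to\cY$ is a triangle equivalence.
\end{Prop}

\begin{proof}
For complexes $X,E$ over $\cE$, consider
\[
 F_{X,E}:\Hom_{\D\cE}(X,E)\lra\Hom_{\D B}(X,E).
\]

\textbf{Step 1: $F_{X,E}$ is bijective if $E$ is bounded below.}
By Lemma~\ref{lem:resolution}, $E$ is isomorphic in $\D B$ to a bounded-below complex $J^\bullet$ over $\cJ$. By Lemma~\ref{lem:chainmaps} the isomorphism is represented by a chain map, and this is invertible in $\D\cE$. So we may assume $E=J^\bullet$. Lemma~\ref{lem:chainmaps} also shows that $\Hom_{\K\cE}(N,J^\bullet)=0$ for every exact complex $N$ over $\cE$. Hence
\[
 \Hom_{\D\cE}(X,J^\bullet)=\Hom_{\K\cE}(X,J^\bullet)=\Hom_{\D B}(X,J^\bullet).
\]

By Lemma~\ref{lem:resolution}, we may from now on take $C$ to be a complex over $\cE$ concentrated in degrees $\ge0$.

\textbf{Step 2: $F_{C,E}$ is bijective for every $E$.}
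By \eqref{eq:C}, the inclusion $\sigma_{\ge-1}E\to E$ induces a bijection
\begin{equation}\label{eq:cut}
 \Hom_{\D B}(C,\sigma_{\ge-1}E)\lra\Hom_{\D B}(C,E),
\end{equation}
both groups being $H^0(E)$. Together with Step 1, this shows that $F_{C,E}$ is surjective.

A morphism in the kernel of $F_{C,E}$ has the form $s^{-1}\circ f$, where $f:C\to E'$ is a chain map and $s:E\to E'$ is a quasi-isomorphism of complexes over $\cE$. Then $f$ is zero in $\D B$. As a chain map, $f$ factors through some $f':C\to\sigma_{\ge-1}E'$. By \eqref{eq:cut} for $E'$, the map $f'$ is zero in $\D B$. By Step 1 it is zero in $\D\cE$. Hence $F_{C,E}$ is injective.

\textbf{Step 3: d\'evissage.}
Let $\mathscr L\subseteq\D\cE$ consist of those $X$ for which $F_{X,E}$ is bijective for all $E$. It is a triangulated subcategory closed under coproducts, and it contains $C$. The restriction of $F$ to $\mathscr L$ is fully faithful and preserves coproducts. Its essential image therefore contains $\Tria(C)=\cY$.

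For any $E\in\D\cE$, choose $X\in\mathscr L$ and an isomorphism $FX\to FE$. It lifts to a morphism $X\to E$, which is invertible because $F$ reflects isomorphisms. Thus $\mathscr L=\D\cE$, and $F$ is an equivalence.
\end{proof}

\begin{Rem}
By Lemma~\ref{lem:complexes}(2), soft truncation of a complex over $\cE$ outside its cohomological support gives a complex over $\cE$ again. So an object of $\cY$ with cohomology in an interval $[a,b]$, possibly infinite, is represented by a complex over $\cE$ concentrated in $[a,b]$. In particular, $F$ restricts to the bounded, bounded-above and bounded-below parts as an equivalence.
\end{Rem}

\subsection{Realisation by a Grothendieck category}\label{sec:groth}

Put $\cN=\bigcap_n\cY^{\le n}$. This is a thick subcategory of $\cY$.

\begin{Theo}\label{thm:groth}
Suppose that $C\in\Dge0$.
\begin{enumerate}
\item[(1)] $\cE$ is coresolving in $\cH$, and the supremum of the $\cE$-coresolution dimensions of the objects of $\cH$ equals $c$.
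\item[(2)] The functor $\cY\simeq\D\cE\to\D\cH$ induces an equivalence $\cY/\cN\simeq\D\cH$.
\item[(3)] If $c<\infty$, then $\cN=0$, and so $\cY\simeq\D\cH$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) The subcategory is coresolving by Lemmas~\ref{lem:heart}(2) and~\ref{lem:injectives}(1). If $0\to M\to E\to M'\to0$ is exact in $\cH$ with $E\in\cE$, then $H^i(M')\simeq H^{i+1}(M)$ for $i\ge1$. Thus $M$ has an $\cE$-coresolution of length at most $d$ if and only if $M\in\Dle d$. Now use Lemma~\ref{lem:heart}(3) and the fact that $C\in\cH$.

(2) By Proposition~\ref{prop:quoted}(2), every complex over $\cH$ admits a quasi-isomorphism to a complex over $\cE$. Therefore $\D\cH$ is the Verdier quotient of $\K\cE$ by the complexes which are exact in $\cH$. These include the strictly exact ones, so $\D\cH$ is also the quotient of $\D\cE$ by the same class.

For a complex $X$ over $\cE$ we have $\sigma_{\ge n}X\in\cY^{\ge n}$ and $\sigma_{\le n}X\in\cY^{\le n}$. Hence the $i$-th cohomology of $FX$ for the $t$-structure on $\cY$ agrees with that of the truncation $X^{i-1}\to X^i\to X^{i+1}$. The latter is the $i$-th cohomology of $X$ computed in $\cH$. Since $\bigcap_n\cY^{\ge n}=0$, all cohomologies of $FX$ for this $t$-structure vanish exactly when $FX\in\cN$.

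(3) By Lemma~\ref{lem:heart}(3), $\cN\subseteq\bigcap_n\Dle{n+c}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). If (2) holds, then $\cE'\subseteq\cE$ and $C$ is isomorphic to a complex over $\cE'$, so Lemma~\ref{lem:necessary} gives (3). Proposition~\ref{prop:equivalence} shows that (3) implies (1). The remaining assertions are in Theorem~\ref{thm:groth}.
\end{proof}

For kernels defined by perfect complexes, the criterion can be tested on perfect complexes and is left--right symmetric.

\begin{Coro}\label{cor:perfect}
Let $U$ be a perfect complex of left $B$-modules. The following are equivalent.
\begin{enumerate}
\item[(1)] $\Ker\rHom_B(U,-)\subseteq\D B$ satisfies the conditions of Theorem~\ref{thm:main}.
\item[(2)] $\Ker(-\otimesL_BU)\subseteq\D{B\opp}$ satisfies the conditions of Theorem~\ref{thm:main}.
\item[(3)] $\Hom_{\mathscr D^c(B)/\thick(U)}(B,B[i])=0$ for all $i<0$.
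\end{enumerate}
The number $c$ is the same for the two kernels.
\end{Coro}

\begin{proof}
The first kernel is the right orthogonal of $\Tria(U)$. As $U$ is compact, it is bireflective, and ${\bf L}$ identifies it with $\D B/\Tria(U)$. By \eqref{eq:C} and Proposition~\ref{prop:quoted}(3), $H^i(C)$ is the group displayed in (3), for every $i\in\mathbb Z$. The second kernel is the right orthogonal of $\Tria(U^*)$, where $(-)^*=\rHom_B(-,B)$. This duality identifies $\mathscr D^c(B)/\thick(U)$ with the opposite of $\mathscr D^c(B\opp)/\thick(U^*)$. So the two reflections of $B$ have isomorphic cohomology groups.
\end{proof}

\subsection{Self-orthogonal and big tilting complexes}

We return to the setting of Section~\ref{sec:dg}. The following recollement is essentially known; compare \cite{Yang,BP} and \cite[Lemma 3.5]{PX}. We include a proof since $P$ may be unbounded.

\begin{Lem}\label{lem:recollement}
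The functor ${\bf R}$ is the quotient functor of a recollement if and only if $A\in\thick(P)$. In that case ${\bf G}$ is left adjoint to ${\bf R}$, the object $U={\bf G}(A)$ is perfect, and ${\bf R}(\nu_P)$ is invertible. Moreover, for $\cY=\Ker({\bf R})$ there is a triangle
\begin{equation}\label{eq:triangle}
 {\bf G}(P)\xrightarrow{\ \nu_P\ }B\lra C\lra{\bf G}(P)[1].
\end{equation}
\end{Lem}

\begin{proof}
Suppose that ${\bf R}$ has a fully faithful left adjoint $j_!$. Since ${\bf R}$ preserves coproducts, $j_!(A)$ is compact. Therefore $A\simeq{\bf R}j_!(A)\in\thick(P)$.

Conversely, let $A\in\thick(P)$. Then $U\simeq{\bf H}(A)$ lies in $\thick(B)$. The composite $\theta:{\bf RG}\to{\bf RH}\to{\rm Id}$ of ${\bf R}\nu$ and the counit is invertible at $A$. Since ${\bf RG}$ preserves coproducts, $\theta$ is invertible everywhere. Consider the natural map
\[
 \Hom_{\D B}({\bf G}X,Z)\lra\Hom_{\D A}({\bf RG}X,{\bf R}Z)\simeq\Hom_{\D A}(X,{\bf R}Z).
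\]
It is bijective for $X=A$ and $Z=B[i]$, because ${\bf R}$ is fully faithful on $\thick(B)$. Compactness of $U$ and $A$ extends this to all $Z$, and d\'evissage then extends it to all $X$. So ${\bf G}$ is left adjoint to ${\bf R}$, with invertible unit $\theta^{-1}$. Thus ${\bf G}$ is fully faithful, and hence so is ${\bf H}$.

Finally, ${\bf R}(\nu_P)$ is invertible because $\theta_P$ and the counit at $P$ are. So the cone of $\nu_P$ lies in $\cY$. As ${\bf G}(P)$ is left orthogonal to $\cY$, this cone is ${\bf L}(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selforth}]
By Lemma~\ref{lem:recollement} we may assume $A\in\thick(P)$. The recollement \eqref{eq:rec} then exists exactly when $\D\cE\to\Ker({\bf R})$ is an equivalence. The triangle \eqref{eq:triangle} gives $H^i(C)\simeq\Ker H^{i+1}(\nu_P)$ for $i<0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:silting}]
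Conditions (a) and (b) show that $P$ is self-orthogonal, so Lemma~\ref{lem:recollement} applies. The functor ${\bf G}$ sends projective $A$-modules into $\Add(U)$, and $U$ is perfect. Since $P$ is bounded, ${\bf G}(P)$ is isomorphic to a bounded complex $X$ of projective $B$-modules. For a projective $B$-module $Q$ we have ${\bf R}(Q)\in\Add(P)$. So (a) gives
\[
 \Hom(X,Q[r])\simeq\Hom_{\D A}(P,{\bf R}(Q)[r])=0\qquad(r>0).
\]
Suppose that the lowest term of $X$ is $X^{-r}$ with $r>0$. The projection $X\to X^{-r}[r]$ is then null-homotopic. So $d^{-r}$ is a split monomorphism, and this term can be cancelled. We may therefore take $X$ concentrated in degrees $\ge0$. In particular $H^i(X)=0$ for $i<0$.

Next consider
\[
 \Hom(B,B)\xrightarrow{\,-\circ\nu_P\,}\Hom(X,B)\xrightarrow{\ {\bf R}\ }\Hom_{\D A}({\bf R}X,P).
\]
The second map is bijective by adjunction. The composite is bijective because ${\bf R}(\nu_P)$ is invertible and ${\bf R}$ is fully faithful on $\thick(B)$. Hence every morphism $X\to B$ factors through $\nu_P$.

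Let $0\neq x\in H^0(X)\subseteq X^0$. As $X^0$ is projective, some homomorphism $X^0\to B$ is nonzero on $x$. This homomorphism is a chain map $X\to B$, so it factors through $\nu_P$ in $\D B$. Thus $H^0(\nu_P)$ is nonzero on $x$. We have verified the condition of Theorem~\ref{thm:selforth}, which says that $C\in\Dge0$.

The complex $\Hom^\bullet_A(P,A)\otimes^\bullet_AP$ has no terms above degree $n-1$. By \eqref{eq:triangle}, $H^i(C)\simeq H^{i+1}({\bf G}P)$ for $i\ge1$. Hence $c\le\max\{0,n-2\}$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{Rem}\label{rem:sharp}
(1) For $n\ge3$ the last computation gives
\[
 H^{n-2}(C)\simeq\Hom_{\D A}(P,A[n-1])\otimes_AH^0(P).
\]
Let $A$ be a commutative Gorenstein local ring of dimension $d=n-1$, with residue field $k$. Let $P$ resolve the good $d$-tilting module $T=\bigoplus_{\mathfrak p}E(A/\mathfrak p)$ studied in \cite[Section 7]{CX2}. Since $\Ext^d_A(E(k),A)\simeq\widehat A$, the group above has the nonzero summand $\widehat A\otimes_AT$. By Theorem~\ref{thm:groth}(1), the bound $n-2$ in Theorem~\ref{thm:silting} is attained.

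(2) We have $\Ker({\bf R})=\Ker\rHom_B(U,-)$. By Corollary~\ref{cor:perfect}, the description of the kernel in Theorem~\ref{thm:silting} also holds for the subcategory $\Ker(-\otimesL_BU)$ of $\D{B\opp}$.
\end{Rem}

\section{Examples}\label{sec:examples}

The first three examples test the hypotheses of Theorem~\ref{thm:silting}. The last shows that Theorem~\ref{thm:main} applies in cases where $C$ is unbounded. Throughout, $k$ is a field.

\subsection{Triangular rings and orthogonality to coproducts}

Let $W=k^{(\mathbb N)}$ and $S=\End_k(W)$, and let $f\in S$ be the projection onto a basis vector. We identify $fS$ with $W$ and $fSf$ with $k$. The ideal $\mathfrak F=SfS\simeq Sf\otimes_kW$ of finite-rank endomorphisms is a projective left ideal, and $\overline S=S/\mathfrak F$ is nonzero. For an $S$-module $N$, the groups $\Ext^*_S(\overline S,N)$ are the cohomology groups of
\[
 N\lra\Hom_S(\mathfrak F,N)=\Hom_k(W,fN).
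\]
For $N=S^{(I)}$ this is the inclusion $\Hom_k(W,W)^{(I)}\to\Hom_k(W,W^{(I)})$. Therefore
\begin{equation}\label{eq:calkin}
 \Hom_S(\overline S,S^{(I)})=0,\qquad
 \Ext^1_S(\overline S,S^{(I)})=0\iff I\text{ is finite}.
\end{equation}
For a triangular matrix ring with diagonal idempotents $e_j$, we write $\iota_j(N)$ for the module with component $N$ at $j$ and zero elsewhere.

The first example is modelled on the compact tilting complexes of \cite[Example 4.2]{PX}.

\begin{Ex}\label{ex:weaker}
\emph{There is a four-term complex which satisfies the hypotheses of Theorem~\ref{thm:silting} and is not big tilting.} Let
\[
 A=\begin{pmatrix}S&0&0&0\\ W&k&0&0\\ W&k&k&0\\ S&Sf&Sf&S\end{pmatrix},
\]
with the multiplication of $M_4(S)$. Put $M_1=\iota_1(S)$, $M_2=\iota_2(W)$, $M_3=\iota_3(W)$ and $M_4=\iota_4(S)=Ae_4$. There are projective resolutions
\begin{gather*}
0\lra\iota_4(\mathfrak F)\lra(Ae_2\otimes_kW)\oplus\iota_4(S)\lra Ae_1\lra M_1\lra0,\\
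0\lra Ae_3\otimes_kW\lra Ae_2\otimes_kW\lra M_2\lra0,\\
0\lra\iota_4(\mathfrak F)\lra Ae_3\otimes_kW\lra M_3\lra0.
\end{gather*}
For the first, note that the kernel of $Ae_1\to M_1$ is the sum of $Ae_2\otimes_kW$ and $\iota_4(S)$, whose intersection is $\iota_4(\mathfrak F)$. Thus $\bigoplus_jM_j[j-1]$ is represented by a four-term complex $P$ of projectives. Each $Ae_j$ has a finite filtration with factors in the categories $\add(M_i)$, so $A\in\thick(P)$.

The resolutions show that $\rHom_A(M_i,M_j^{(I)})$ is concentrated in degree $j-i$ when $j-i\in\{0,1\}$. It vanishes for all other pairs except $(i,j)=(1,4)$, where
\[
 \Ext^q_A(M_1,M_4^{(I)})\simeq\Ext^{q-1}_S(\overline S,S^{(I)}).
\]
Hence $\Hom_{\D A}(P,P^{(I)}[r])=0$ for $r\notin\{-1,0\}$, while
\[
 \Hom_{\D A}(P,P^{(I)}[-1])\simeq\Ext^1_S(\overline S,S^{(I)}).
\]
By \eqref{eq:calkin}, conditions (a) and (b) hold, but $P$ is not big tilting.
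\end{Ex}

\begin{Ex}\label{ex:coprod}
\emph{There is a self-orthogonal two-term complex $P$ of projectives with $A\in\thick(P)$ for which \eqref{eq:rec} does not exist.} Let
\[
 A=\begin{pmatrix}k&0&0\\ Sf&S&0\\ 0&W&k\end{pmatrix},
\]
where the product of the two off-diagonal entries is zero. Let $M$ be the module with components $(W,S,0)$ whose structure map $Sf\otimes_kW\to S$ is the inclusion of $\mathfrak F$. There are exact sequences
\begin{gather*}
0\lra Ae_1\otimes_kW\lra M\lra\iota_2(\overline S)\lra0,\\
0\lra Ae_2\otimes_S\mathfrak F\lra Ae_2\lra\iota_2(\overline S)\lra0.
\end{gather*}
So $M$ has projective dimension at most one, and $\Ext^1_A(M,X)$ is a quotient of $\Ext^1_S(\overline S,e_2X)$ for every $X$. Put
\[
 Q=(Ae_3)^{(\mathbb N)},\qquad T=A\oplus M\oplus Q,
\]
and let $P$ be a two-term projective resolution of $T$. Since $e_2T\in\add(S)$, \eqref{eq:calkin} gives $\Ext^1_A(T,T)=0$. In particular $\Ext^1_A(T,A)=0$, so $H^0(\nu_P)$ is the composition map $\Hom_A(T,A)\otimes_AT\to\End_A(T)$. One of its summands is
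\[
 \Hom_A(Q,A)\otimes_AM\lra\Hom_A(Q,M)=0.
\]
The right module $\Hom_A(Q,A)=(e_3A)^{\mathbb N}$ has second component $W^{\mathbb N}\simeq S$ and third component $k^{\mathbb N}$. The submodule generated by the third component meets the second in $\mathfrak F$. So $\overline S$, placed at the second vertex, is a quotient of both $\Hom_A(Q,A)$ and $M$. Their tensor product therefore surjects onto $\overline S\otimes_S\overline S\ne0$, and $H^0(\nu_P)$ is not injective. By Theorems~\ref{thm:selforth} and~\ref{thm:main}, no exact subcategory of $B\Modcat$ realises $\Ker({\bf R})$ through its inclusion.
\end{Ex}

\subsection{Unbounded complexes}

\begin{Ex}\label{ex:unbounded}
\emph{There is a complex which satisfies all of Definition~\ref{def:big} except boundedness, and for which \eqref{eq:rec} does not exist.} Take the path algebra of the quiver $0\to1\to2\to\cdots$ modulo the paths of length three, and let $A$ be obtained by adjoining an identity. The projective module $Ae_j$ is uniserial with composition factors $S_j,S_{j+1},S_{j+2}$, from the top down. There is a projective resolution
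\[
 \cdots\lra Ae_{j+4}\lra Ae_{j+3}\lra Ae_{j+1}\lra Ae_j\lra S_j\lra0,
\]
whose differentials are given alternately by paths of length one and two. Hence, for $r>0$, the group $\Ext^r_A(S_j,S_l)$ vanishes unless $l>j$ and $l-j\equiv0,1\pmod3$.

Applying $\Hom_A(-,A)$ gives the complex $e_jA\to e_{j+1}A\to e_{j+3}A\to\cdots$. It is exact in positive degrees: a path ending at a given vertex is killed by a path of length $s\in\{1,2\}$ exactly when its own length is at least $3-s$. So $\Ext^r_A(S_j,A)=0$ for $r>0$.

Put $T=A\oplus S_0\oplus S_2$, and let $P$ be a resolution of $T$ by finitely generated projectives. Then $A\in\thick(P)$ and $\Ext^r_A(T,T^{(I)})=0$ for all $r>0$ and all $I$. As before, $H^0(\nu_P)$ is the composition map. Now $\Hom_A(S_2,A)$ is spanned by the path from $0$ to $2$, so it is the simple right module at the vertex $0$. Therefore
\[
 \Hom_A(S_2,A)\otimes_AS_0\simeq k,\qquad\Hom_A(S_2,S_0)=0,
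\]
and $H^0(\nu_P)$ is not injective.
\end{Ex}

\begin{Ex}\label{ex:infinite}
\emph{The conditions of Theorem~\ref{thm:main} can hold with $c=\infty$ and $\cN\ne0$.} Let $R=k[x]/(x^2)$, $G=R\oplus k$ and $B=\End_R(G)$. The sequence $0\to k\to R\to k\to0$ gives a projective resolution
\[
 0\lra\Hom_R(G,k)\lra\Hom_R(G,R)\lra\Hom_R(G,k)\lra N\lra0
\]
of a simple $B$-module $N$. Put $\cY=\Ker\rHom_B(N,-)$. The resolution shows that $\Hom_R(G,I)\in\cE$ for every injective $R$-module $I$. Note also that a bounded-below complex with cohomology in $\add(N)$ lies in $\Tria(N)$, being the homotopy colimit of its soft truncations.

Let $I^\bullet$ be an injective resolution of $G$. The cone of $B\to\Hom_R(G,I^\bullet)$ has cohomology $\Ext^i_R(G,G)\simeq N$ in each degree $i\ge1$, and no other cohomology. So $C\simeq\Hom_R(G,I^\bullet)$. Thus $C\in\Dge0$ and $c=\infty$, and Theorem~\ref{thm:main} gives $\cY\simeq\D\cE$.

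Let $X$ be obtained by applying $\Hom_R(G,-)$ to the doubly infinite complex $\cdots\xrightarrow{x}R\xrightarrow{x}R\xrightarrow{x}\cdots$. Then $X\in\cY$ and $H^i(X)\simeq N$ for all $i$. For $Y\in\cY^{\ge n}$ we have $\Hom(X,Y)\simeq\Hom(\tau_{\ge n}X,Y)=0$, because $\tau_{\ge n}X\in\Tria(N)$. Hence $0\ne X\in\cN$. So the hypothesis $c<\infty$ cannot be omitted from Theorem~\ref{thm:groth}(3).
\end{Ex}

\begin{thebibliography}{99}\small

\bibitem{AJS} L. Alonso Tarr\'\i o, A. Jerem\'\i as L\'opez and M. J. Souto Salorio, Construction of $t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} 355 (2003), 2523--2543.

\bibitem{BMT} S. Bazzoni, F. Mantese and A. Tonolo, Derived equivalence induced by infinitely generated $n$-tilting modules, \emph{Proc. Amer. Math. Soc.} 139 (2011), 4225--4234.

\bibitem{BP} S. Bazzoni and A. Pavarin, Recollements from partial tilting complexes, \emph{J. Algebra} 388 (2013), 338--363.

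\bibitem{BBD} A. A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem{BN} M. B\"okstedt and A. Neeman, Homotopy limits in triangulated categories, \emph{Compositio Math.} 86 (1993), 209--234.

\bibitem{CX1} H. X. Chen and C. C. Xi, Good tilting modules and recollements of derived module categories, \emph{Proc. London Math. Soc.} 104 (2012), 959--996.

\bibitem{CX2} H. X. Chen and C. C. Xi, Good tilting modules and recollements of derived module categories, II, \emph{J. Math. Soc. Japan} 71 (2019), 515--554.

\bibitem{CX3} H. X. Chen and C. C. Xi, Symmetric subcategories, tilting modules, and derived recollements, \emph{Rev. Mat. Iberoam.} 39 (2023), 1771--1812.

\bibitem{Keller} B. Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 63--102.

\bibitem{KLP} A. Kuznetsov, S. Liu and A. Perry, Inducing $t$-structures on semiorthogonal components, arXiv:2606.26193.

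\bibitem{LO} V. A. Lunts and D. O. Orlov, Uniqueness of enhancement for triangulated categories, \emph{J. Amer. Math. Soc.} 23 (2010), 853--908.

\bibitem{Lurie} J. Lurie, \emph{Spectral Algebraic Geometry}, preprint, 2018.

\bibitem{Neeman} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 547--566.

\bibitem{NR} A. Neeman and A. Ranicki, Noncommutative localisation in algebraic $K$-theory I, \emph{Geom. Topol.} 8 (2004), 1385--1425.

\bibitem{NS} P. Nicol\'as and M. Saor\'\i n, Parametrizing recollement data for triangulated categories, \emph{J. Algebra} 322 (2009), 1220--1250.

\bibitem{PX} S. Pan and H. Xu, Recollements of derived categories from $n$-term big tilting complexes, arXiv:2608.19921.

\bibitem{Rickard} J. Rickard, Morita theory for derived categories, \emph{J. London Math. Soc.} 39 (1989), 436--456.

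\bibitem{SS} M. Saor\'\i n and J. \v S\v tov\'\i\v cek, $t$-Structures with Grothendieck hearts via functor categories, \emph{Selecta Math.} 29 (2023), Paper No. 77; arXiv:2003.01401.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Yang} D. Yang, Recollements from generalized tilting, \emph{Proc. Amer. Math. Soc.} 140 (2012), 83--91.

\bibitem{ZW} R. Zhu and J. Wei, Recollements induced by good silting objects, arXiv:1912.02111.

\end{thebibliography}

\end{document}
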